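# Large deviations in capacity-constrained relay networks with adaptive multi-hop routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a dense spatial network in which relays of finite capacity serve transmitters that arrive and leave over time. Each transmitter samples several routes, possibly consisting of several relays, and chooses among them according to their current load. We prove a large deviation principle for the joint evolution of transmitters and relays, with a rate function given by one explicit relative entropy. This extends the principles of Hirsch, Jahnel and Patterson and of Hirsch and Jahnel to arbitrary capacities, retrials, load balancing and multi-hop routes.

## 1. Introduction and main results

We study a network in which randomly arriving *transmitters* compete for the channels of fixed *relays*. A transmitter inspects a few routes through the relays. It then either occupies one of them or gives up and becomes *frustrated*. We establish a large deviation principle (LDP) for this system at high density.

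The starting point is the work of Hirsch, Jahnel and Patterson [HJP]. They proved an LDP for the frustrated transmitters when every relay has one channel and every transmitter tries a single relay and never leaves. Hirsch and Jahnel [HJ] added departures and obtained the LDP in the $\tau$-topology. In both models, different relays receive independent streams of requests and therefore evolve independently. This fails once a transmitter may try again, compare loads, or hold several relays.

The last feature is that of star-shaped loss networks. For these, without geometry, Graham and Méléard proved an upper bound in general [GM1] and a full LDP for capacity one [GM2]. Graham and O'Connell [GO] treated any capacity in equilibrium. We are not aware of an earlier dynamical lower bound for larger capacities.

To describe the model, let $W$ and $X$ be compact metric spaces. The relays are points $y_1,\dots,y_{n_\lambda}\in W$, and $l_\lambda=\lambda^{-1}\sum_j\delta_{y_j}$ converges weakly to a probability measure $\mu_{\mathsf R}$. A transmitter has a *type* $\xi=(s,x)\in V=[0,t_{\mathsf f}]\times X$. Here $s$ is its arrival time, and $x$ collects its location, exit time and any other marks. The types form a Poisson process with intensity $\lambda\mu_{\mathsf T}$, where $\mu_{\mathsf T}$ is finite and has an atomless time marginal.

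Fix $L\ge1$. A *route* is an ordered tuple $\mathbf j=(j_1,\dots,j_\ell)$ of distinct relays with $0\le\ell\le L$. The empty route stands for frustration. A *call* is a pair $(\xi,\mathbf j)$, and a *configuration* $\eta$ is a finite set of calls with distinct arrival times. The *state* of relay $j$ just before time $u$ is
$$z_j(u)=\Big(y_j,\sum_{(\xi,\mathbf j)\in\eta:\ s<u,\ j\in\mathbf j}\delta_\xi\Big).$$
It lies in $Z=W\times\mathbf N$, where $\mathbf N$ is the space of finite counting measures on $V$ with the weak topology. For $z=(y,\omega)$ we call $\omega$ the *history* and put $|z|=\omega(V)$ and $z+\xi=(y,\omega+\delta_\xi)$. We write $z|_u$ for the state that retains only the points with arrival time less than $u$. Let $\mathcal R=\bigsqcup_{\ell=0}^LZ^\ell$, and let $\rho^{\mathcal R}=\sum_{\ell=0}^L\rho^{\otimes\ell}$ for a measure $\rho$ on $Z$.

The *record* of a call is $(\xi,z_{\mathbf j}(s))$, where $z_{\mathbf j}=(z_{j_1},\dots,z_{j_\ell})$. Records lie in the closed set $E\subset V\times\mathcal R$ on which all arrival times in the histories are at most $s$. Our object is the *empirical flux*
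$$\nu^\eta=\lambda^{-1}\sum_{(\xi,\mathbf j)\in\eta}\delta_{(\xi,z_{\mathbf j}(s))}.$$
It belongs to the space $\mathcal M(E)$ of finite measures with the weak topology. It tells the operator who was frustrated, who was served where, and how loaded the relays were at that moment.

A flux determines the distribution of relay states by bookkeeping. For $\nu\in\mathcal M(E)$ and $u\ge0$, put
$$\rho^\nu_u=\mu_{\mathsf R}\otimes\delta_0+\int\mathbf 1\{s<u\}\sum_{r=1}^{\ell}(\delta_{z_r+\xi}-\delta_{z_r})\,\nu(\mathrm d\xi,\mathrm d\mathbf z),\tag{1}$$
where $0$ is the empty history. We call $\nu$ *balanced* if all $\rho_u^\nu$ are nonnegative. They are then probability measures with $W$-marginal $\mu_{\mathsf R}$. Finally, let
$$h(\nu|\mu)=\int\log\frac{\mathrm d\nu}{\mathrm d\mu}\,\mathrm d\nu-\nu(1)+\mu(1)$$
if $\nu\ll\mu$, and $h(\nu|\mu)=\infty$ otherwise. All LDPs have speed $\lambda$.

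### 1.1. Large deviations without admission control

We begin with a reference network that has neither preferences nor capacities. Under $\mathbb Q$, let $\eta$ be a Poisson process with intensity $\lambda\mu_\lambda$, where $\mu_\lambda(\mathrm d\xi,\{\mathbf j\})=\lambda^{-\ell}\mu_{\mathsf T}(\mathrm d\xi)$. For balanced $\nu$, put
$$\bar\Lambda_\nu(\mathrm d\xi,\mathrm d\mathbf z)=\mu_{\mathsf T}(\mathrm d\xi)\,(\rho^\nu_s)^{\mathcal R}(\mathrm d\mathbf z),\qquad \bar I(\nu)=h(\nu|\bar\Lambda_\nu).$$
For all other $\nu$, let $\bar I(\nu)=\infty$.

**Theorem 1.1.** *Under $\mathbb Q$, the flux $\nu^\eta$ satisfies the LDP in $\mathcal M(E)$ with good rate function $\bar I$.*

This is a time-ordered hypergraph relative of the LDPs for neighborhoods in sparse marked random graphs [DM, BC, BOPR, RY]. We prove it directly, since we need continuous marks and this form of the rate function. Entropy formulas for fluxes are familiar from reaction networks [PR], and particle histories were used for coagulation in [AKLP].

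### 1.2. Large deviations with admission control

We now describe the actual network, whose law is denoted by $\mathbb P$. Fix integers $C,D\ge1$. An arriving transmitter of type $\xi$ takes three steps, governed by measurable functions $\kappa$, $\sigma$ and $p_i$.

1. It draws $D$ independent *candidate* routes. A nonempty route $\mathbf j$ has probability $\lambda^{-\ell}\kappa(\xi,y_{\mathbf j})/N_\lambda(\xi)$. Here $\kappa\in[0,1]$ is the preference function, $\kappa(\xi,\emptyset)=0$, and $N_\lambda(\xi)$ is the normalization.
2. A relay in state $z$ reports a *status* $\sigma(\xi,z)\in\{0,\dots,C\}$, where $0$ means refusal. A route is *admissible* if none of its relays refuses.
3. If the candidates are in the states $\mathbf z^1,\dots,\mathbf z^D$, the transmitter takes candidate $i$ with probability $p_i(\xi,\mathbf z^1,\dots,\mathbf z^D)$, which vanishes unless that candidate is admissible. With the remaining probability $p_0$ it is frustrated.

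Let $\pi$ be the product of $\mu_{\mathsf R}$ and the law of a Poisson process with intensity $\mu_{\mathsf T}$. We make the following assumptions.

- **(A1)** The functions $\kappa,\sigma,p_i$ are continuous almost everywhere, when types, positions and states are weighted by $\mu_{\mathsf T}$, $\mu_{\mathsf R}$ and $\pi$. Moreover, $\inf_\xi N_\lambda(\xi)\ge c_0>0$ for large $\lambda$.
- **(A2)** If $\omega'\le\omega$ and $\sigma(\xi,y,\omega)>0$, then $\sigma(\xi,y,\omega')>0$.
- **(A3)** There is $c\in(0,1]$ such that $p_1\ge c$ whenever all candidates are admissible and report the same vector of statuses.

In the main examples, $x$ contains an exit time $t\in[0,\infty]$, and the status is the number of free channels,
$$\sigma(\xi,y,\omega)=\big(C(y)-\omega(s'\le s<t')\big)_+.$$
The capacity $C(y)\le C$ may be any almost everywhere continuous integer-valued function. This status satisfies (A1) and (A2), and each of the following protocols satisfies (A3).

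- *One attempt.* The case $L=D=C=1$ is the model of [HJ]. With $t=\infty$, it is the model of [HJP].
- *Retrials.* The transmitter takes the first admissible candidate.
- *Load balancing.* It takes the admissible candidate whose bottleneck has the most free channels, breaking ties by order or at random.
- *Star-shaped loss networks.* Here $D=1$, $\kappa=\mathbf 1\{\ell=L\}$, and an admissible route is always taken.

Write $\kappa(\xi,\mathbf z)$ for $\kappa$ evaluated at the positions of $\mathbf z$, and let $N(\xi)=\int\kappa(\xi,\cdot)\,\mathrm d\pi^{\mathcal R}$. By (A1), $N=\lim_\lambda N_\lambda\ge c_0$ almost everywhere. For balanced $\nu$, a candidate has the law $K_\xi=N(\xi)^{-1}\kappa(\xi,\cdot)(\rho_s^\nu)^{\mathcal R}$. Define
$$a_\nu(\xi,\emptyset)=\int p_0\,\mathrm dK_\xi^{\otimes D},\qquad 
a_\nu(\xi,\mathbf z)=\frac{\kappa(\xi,\mathbf z)}{N(\xi)}\sum_{i=1}^D\int p_i\big|_{\mathbf z^i=\mathbf z}\,\mathrm dK_\xi^{\otimes(D-1)}\quad(\mathbf z\ne\emptyset).\tag{2}$$
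Thus $\Lambda_\nu=a_\nu\bar\Lambda_\nu$ is the flux that the protocol would produce if the relay states were distributed according to $\rho^\nu$. Its $V$-marginal is $\mu_{\mathsf T}$. The following is our main result.

**Theorem 1.2.** *Assume (A1)–(A3). Under $\mathbb P$, the flux $\nu^\eta$ satisfies the LDP in $\mathcal M(E)$ with good rate function*
$$I(\nu)=\begin{cases}h(\nu|\Lambda_\nu)&\text{if $\nu$ is balanced,}\\ \infty&\text{otherwise.}\end{cases}$$

Evaluating $I$ does not involve solving an equation, because (1) is explicit. The rates are allowed to vanish. Under load balancing, for instance, a loaded relay is chosen only if the other candidates are loaded too.

For finite-dimensional jump processes, vanishing rates are handled in [DRW, AAPR]. For simultaneous jumps on continuous state spaces, lower bounds have been obtained by tilting [S, SS], which can require uniqueness for the tilted limit equation. As in [AAPR], we estimate probabilities directly instead, and we obtain the lower bound at every flux.

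Assumption (A3) cannot be dropped, for the reason seen in the autocatalytic example of [AAPR]. Let $W$ and $X$ be single points, let $\mu_{\mathsf T}$ be Lebesgue measure on $[0,1]$, and let $L=C=1$ and $D=2$, without departures. Suppose that the first candidate is taken if it is idle and the second is busy, and that otherwise the transmitter gives up. Then nobody is ever served. However, the flux that fills idle relays at rate $1/2$ has finite $I$, since the corresponding density of $\Lambda_\nu$ is $(1-s/2)s/2$. Hence the lower bound fails.

Assumption (A3) also excludes protocols in which one class of routes is used only when another class is blocked. For these we obtain only the upper bound, whose proof needs (A1) alone.

### 1.3. Large deviations for frustrated transmitters

Let $\Gamma^\lambda=\nu^\eta(\,\cdot\times\{\emptyset\})$ be the measure of frustrated transmitters. The $\tau$-topology is the one generated by integrals of bounded measurable functions.

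**Corollary 1.3.** *Assume (A1)–(A3). Then $\Gamma^\lambda$ satisfies the LDP in the $\tau$-topology with good rate function*
$$J(\gamma)=\inf\{I(\nu):\nu(\,\cdot\times\{\emptyset\})=\gamma\}.$$
*The process $u\mapsto\Gamma^\lambda([0,u]\times\cdot\,)$ satisfies the LDP in the Skorohod space, with the rate function obtained from $J$ by contraction.*

For one attempt, these are the LDPs of [HJP, Theorem 1.2] and [HJ, Theorem 1.2], with the rate function in a different form. In the first case it is also an explicit Legendre transform. Put $\beta_y=\kappa(\cdot,y)N^{-1}\mu_{\mathsf T}$.

**Corollary 1.4.** *In the model of [HJP], $J(\gamma)=\sup_{f\in C(V)}\{\gamma(f)-\mathcal H(f)\}$, where*
$$\mathcal H(f)=\int\log\Big(1+\int\exp\Big(\int_{\{s'>s\}}e^{f(\xi')}\beta_y(\mathrm d\xi')\Big)\beta_y(\mathrm d\xi)\Big)\mu_{\mathsf R}(\mathrm dy)-\mu_{\mathsf T}(V).$$

Section 2 reduces Theorem 1.1 to four propositions, which are proved in Section 3. Sections 4 and 5 do the same for Theorem 1.2, and the corollaries are derived at the end of Section 4.

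## 2. Proof of Theorem 1.1

The upper bound comes from an exponential martingale, as in [L]. In the lower bound, the obstacle is that an error at one relay can spread to the relays that share routes with it. We prevent this by prescribing the calls in terms of auxiliary tags rather than true states. A wrong tag then stays with its relay.

We write $\eta\to\nu$ for a sequence $\lambda\to\infty$ together with configurations whose fluxes converge to $\nu$. A property holds *near $\nu$* if, for some neighborhood $G$ of $\nu$ and all large $\lambda$, it holds whenever $\nu^\eta\in G$. Equivalently, it holds eventually along every sequence $\eta\to\nu$.

By [DZ, Theorem 4.1.11 and Lemma 1.2.18], an exponentially tight family satisfies the LDP with good rate function $I$ if, for every $\nu$,
$$\inf_G\limsup_{\lambda}\lambda^{-1}\log\operatorname{Prob}(\nu^\eta\in G)\le-I(\nu)\le\inf_G\liminf_{\lambda}\lambda^{-1}\log\operatorname{Prob}(\nu^\eta\in G),\tag{3}$$
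where $G$ runs over the open neighborhoods of $\nu$.

### 2.1. Tightness and continuity

Let $\rho^\eta_u=\lambda^{-1}\sum_j\delta_{z_j(u)}$. Let $\bar\Lambda^\eta$ be the image of $\mu_\lambda$ under $(\xi,\mathbf j)\mapsto(\xi,z_{\mathbf j}(s))$.

**Proposition 2.1.** *Under $\mathbb Q$, the family $\nu^\eta$ is exponentially tight.*

**Proposition 2.2.** *If $\eta\to\nu$, then $\nu$ is balanced and $\bar\Lambda^\eta\to\bar\Lambda_\nu$. Moreover, $\rho^\eta_{u_\lambda}\to\rho_u^\nu$ whenever $u_\lambda\to u$ and $\nu(s=u)=0$.*

Recall that $h(\nu|\mu)=\sup_f\{\nu(f)-\mu(e^f-1)\}$, where $f$ may range over bounded continuous or bounded measurable functions. By Proposition 2.2, for every $\alpha<\bar I(\nu)$ there is a bounded continuous $f$ such that
$$\nu^\eta(f)-\bar\Lambda^\eta(e^f-1)>\alpha\quad\text{near }\nu.\tag{4}$$
For unbalanced $\nu$, this holds vacuously.

We also use the standard exponential supermartingale of a marked Poisson process [B, Chapter VIII]. If $F(\xi,\mathbf j)$ is bounded and predictable, so that it depends on $\eta$ only through the calls before time $s$, then
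$$\mathbb E_{\mathbb Q}\exp\Big(\sum_{(\xi,\mathbf j)\in\eta}F(\xi,\mathbf j)-\lambda\mu_\lambda(e^F-1)\Big)\le1.\tag{5}$$

### 2.2. Approximation scheme for the flux

Fix $\nu$ with $\bar I(\nu)<\infty$. A *discretization* consists of the following data:

- an integer $m$;
- finitely many time blocks $[u_b,u_{b+1})$, the last of which includes $t_{\mathsf f}$;
- a finite partition of $V$ into cells $v$, each lying within one block;
- a finite partition of $W$ into cells with $\mu_{\mathsf R}$-null boundaries.

If $|z|\le m$, the *label* $[z]$ consists of the cell of $y$ and the multiset of cells of the points of $\omega$. Otherwise $[z]=*$. There are finitely many labels, and $[z]+v=[z+\xi]$ for $\xi\in v$ is well defined.

For a record with $\xi\in v$ and $s$ in block $b$, put
$$\Phi(\xi,\mathbf z)=(v,[z_1|_{u_b}],\dots,[z_\ell|_{u_b}]),\qquad\Psi(\xi,\mathbf z)=(v,[z_1],\dots,[z_\ell]).$$
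Let $\hat\nu=\nu\circ\Phi^{-1}$, and let $\hat\rho_b$ be the distribution of the label under $\rho^\nu_{u_b}$. Choose nonnegative integers $n_b(\alpha)$ with sum $n_\lambda$ such that $n_b(\alpha)/\lambda\to\hat\rho_b(\alpha)$. For $b=0$, take the actual numbers of initial labels.

Each relay now carries a *tag*, which is a label that stays constant during each block. In block $0$ it is the label of the initial state. Between blocks $b$ and $b+1$, the tags are updated in two steps.

1. To the tag of each relay, add the cells $v$ of all calls that used this relay in block $b$.
2. By a fixed rule, change as few tags as possible so that exactly $n_{b+1}(\alpha)$ relays have the tag $\alpha$, for every $\alpha$.

A relay is *spoiled* from the first time its tag is changed in step 2. During block $b$, an unspoiled relay $j$ has the tag $[z_j(u_b)]$.

Let $H$ be the event that, for every $(v,\boldsymbol\alpha)$, exactly $\lfloor\lambda\hat\nu(v,\boldsymbol\alpha)\rfloor$ calls have their type in $v$ and a route with tags $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_\ell)$.

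**Proposition 2.3.** *For every discretization, $\liminf_\lambda\lambda^{-1}\log\mathbb Q(H)\ge-\bar I(\nu)$.*

**Proposition 2.4.** *For every neighborhood $G$ of $\nu$ and every $R>0$, there is a discretization such that $\mathbb Q(H,\ \nu^\eta\notin G)\le2e^{-R\lambda}$ for large $\lambda$.*

### 2.3. Conclusion of the proof

*Proof of Theorem 1.1.* By Proposition 2.1, it suffices to check (3). The left inequality follows from (4), (5) with $F=f(\xi,z_{\mathbf j}(s))$, and Markov's inequality. The right inequality is trivial if $\bar I(\nu)=\infty$. Otherwise it follows from Propositions 2.3 and 2.4 with $R=\bar I(\nu)+1$. ∎

## 3. Proofs of supporting results for Theorem 1.1

We assume throughout that $n_\lambda\le2\lambda$. Let $E_m\subset E$ be the set of records all of whose histories have at most $m$ points. It is compact and open. We start with two lemmas.

**Lemma 3.1.** *For all $\varepsilon,R>0$, there is $\delta=\delta(\varepsilon,R)>0$ such that every predictable family $(S_u)$ of sets of relays satisfies*
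$$\mathbb Q\Big(\sup_u|S_u|\le\delta\lambda,\ \text{at least $\varepsilon\lambda$ calls $(\xi,\mathbf j)$ use a relay in }S_s\Big)\le e^{-R\lambda}.$$

*Proof.* Let $B$ be the set of pairs $(\xi,\mathbf j)$ such that $\mathbf j$ meets $S_s$. On the event in question, $\mu_\lambda(B)\le c_1\delta$ with $c_1=L^22^L\mu_{\mathsf T}(V)$. By (5) with $F=\mathbf 1_B\log(1/\delta)$, its probability is at most $\exp(-\lambda(\varepsilon\log(1/\delta)-c_1))$. ∎

**Lemma 3.2.** *Let $\nu$ be balanced and $u\le u'$.*

1. *The image of $\rho^\nu_{u'}$ under $z\mapsto z|_u$ is $\rho^\nu_u$, and $\rho^\nu_{u'}(z\ne z|_u)\le L\,\nu(u\le s<u')$.*
2. *If $\nu\ll\bar\Lambda_\nu$, then $\rho^\nu_u\ll\pi$.*

*Proof.* In (1), restriction cancels the terms with $s\ge u$ and leaves those with $s<u$ unchanged. Also, only terms with $s\ge u$ charge the set $\{z\ne z|_u\}$. This proves part 1.

For part 2, we use induction on $|z|$, simultaneously for all $u$. On $\{|z|=0\}$ we have $\rho^\nu_u\le\mu_{\mathsf R}\otimes\delta_0$. On $\{|z|=k+1\}$ we have
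$$\rho_u^\nu\le\int\sum_r\mathbf 1\{|z_r|=k\}\,\delta_{z_r+\xi}\,\mathrm d\nu.$$
By $\nu\ll\bar\Lambda_\nu$ and the induction hypothesis, the distribution of $(\xi,z_r)$ on $\{|z_r|=k\}$ is absolutely continuous with respect to $\mu_{\mathsf T}\otimes\pi$. By the Mecke formula, the image of $\mu_{\mathsf T}\otimes\pi$ under addition is $|z|\,\pi(\mathrm dz)$. ∎

### 3.1. Tightness and continuity

*Proof of Proposition 2.1.* Given $R$, the Poisson tail bound provides $M$ with $\mathbb Q(\nu^\eta(E)>M)\le e^{-R\lambda}$. If $\nu^\eta(E)\le M$, then at most $LM\lambda/m$ relays ever have more than $m$ points in their history. Apply Lemma 3.1 to $S_u=\{j:|z_j(u)|>m\}$. For each $i\ge1$, this yields $m_i$ such that
$$\mathbb Q\big(\nu^\eta(E)\le M,\ \nu^\eta(E\setminus E_{m_i})>1/i\big)\le e^{-(R+i)\lambda}.$$
The set of all $\nu$ with $\nu(E)\le M$ and $\nu(E\setminus E_{m_i})\le1/i$ for every $i$ is compact by Prohorov's theorem. Summing over $i$ finishes the proof. ∎

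*Proof of Proposition 2.2.* Formula (1) gives $\rho_u^\eta$ when $\nu$ and $\mu_{\mathsf R}$ are replaced by $\nu^\eta$ and $l_\lambda$. Testing it against bounded continuous functions proves the last claim.

Hence $\rho_u^\nu\ge0$ for all but countably many $u$. Since $u\mapsto\rho^\nu_u$ is left-continuous in total variation, and $\rho_0^\nu\ge0$, the flux $\nu$ is balanced.

Tuples with a repeated relay have total weight $O(1/\lambda)$, so
$$\bar\Lambda^\eta(f)=\int(\rho^\eta_s)^{\mathcal R}(f(\xi,\cdot))\,\mu_{\mathsf T}(\mathrm d\xi)+O(1/\lambda).$$
The time marginal of $\mu_{\mathsf T}$ is atomless. Dominated convergence therefore gives $\bar\Lambda^\eta(f)\to\bar\Lambda_\nu(f)$ for bounded continuous $f$. ∎

### 3.2. Cost and accuracy of the approximation scheme

*Proof of Proposition 2.3.* By Lemma 3.2, the measure $\hat\Lambda=\bar\Lambda_\nu\circ\Phi^{-1}$ satisfies
$$\hat\Lambda(v,\boldsymbol\alpha)=\mu_{\mathsf T}(v)\prod_r\hat\rho_b(\alpha_r)\qquad\text{for $v$ in block $b$}.$$
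Condition on all calls before $u_b$. The counts that $H$ prescribes in block $b$ are then independent Poisson variables. Their means are deterministic, because the numbers $n_b(\alpha)$ are, and they equal $\lambda(\hat\Lambda(v,\boldsymbol\alpha)+o(1))$. Since $\hat\nu\ll\hat\Lambda$, multiplying over the blocks and using Stirling's formula gives
$$\lambda^{-1}\log\mathbb Q(H)\to-h(\hat\nu|\hat\Lambda).$$
Passing to image measures does not increase relative entropy, so $h(\hat\nu|\hat\Lambda)\le\bar I(\nu)$. ∎

*Proof of Proposition 2.4.* Take metrics bounded by $1$ on $V$ and $W$. The distance between two histories of equal size is the minimum, over matchings of their points, of the largest distance between matched points. Histories of different sizes, and routes of different lengths, have distance $1$. On products we take the maximum. The associated bounded Lipschitz metric $d$ metrizes $\mathcal M(E)$.

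*Choice of the discretization.* Let $\varepsilon>0$, and choose $m$ with $\nu(E\setminus E_m)\le\varepsilon$. With the notation of Lemma 3.1, put
$$\delta_2=\delta(\varepsilon,R),\qquad\varepsilon_1=\min\{\varepsilon,\delta_2/(5L)\},\qquad\delta_1=\delta(\varepsilon_1,R).$$
Call a record in block $b$ *crowded* if $z_r\ne z_r|_{u_b}$ for some $r$. Let $\Delta$ be the largest $\nu$-mass of a block. By Lemma 3.2,
$$\bar\Lambda_\nu(\text{crowded})\le L^3\mu_{\mathsf T}(V)\Delta.$$
Since $\nu\ll\bar\Lambda_\nu$, both $\Delta$ and $\nu(\text{crowded})$ tend to zero with the maximal block length. Choose the blocks so that $L\Delta\le\delta_1$ and $\nu(\text{crowded})\le\varepsilon_1$. Then choose all cells with diameter at most $\varepsilon$.

*Crowded calls.* Let $X_1$ count the calls that use a relay already used earlier in the same block. On $H$, there are never more than $L\Delta\lambda\le\delta_1\lambda$ such relays. By Lemma 3.1, we have $X_1\le\varepsilon_1\lambda$ on $H$, outside an event of probability at most $e^{-R\lambda}$.

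*Spoiled relays.* Let $\|\cdot\|$ be the $\ell^1$-norm, and consider the vector
$$U_b=\sum_{v\text{ in block }b}\ \sum_{\boldsymbol\alpha}\hat\nu(v,\boldsymbol\alpha)\sum_r(\delta_{\alpha_r+v}-\delta_{\alpha_r}).$$
By (1), $\|\hat\rho_{b+1}-\hat\rho_b-U_b\|$ is at most $4L$ times the $\nu$-mass of the crowded records in block $b$.

On $H$, step 1 changes the vector of tag counts by $\lambda U_b+O(1)$, up to an error of norm at most $4L$ for each call of the block that is counted in $X_1$. The number of tags changed in step 2 is half the $\ell^1$-distance of the resulting vector from $n_{b+1}$. Summing over the blocks, the number of spoiled relays is at most
$$2L\big(X_1+\lambda\,\nu(\text{crowded})\big)+o(\lambda)\le4L\varepsilon_1\lambda+o(\lambda)\le\delta_2\lambda.$$
The set of spoiled relays is predictable. By Lemma 3.1, outside a second event of probability at most $e^{-R\lambda}$, the number $X_2$ of calls using a spoiled relay is at most $\varepsilon\lambda$.

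*Comparison of the fluxes.* For a call counted in neither $X_1$ nor $X_2$, the cell and the tags together equal $\Psi$ of its record. Also, $\Phi=\Psi$ on records that are not crowded. Hence, on $H$ and outside the two exceptional events,
$$\|\nu^\eta\circ\Psi^{-1}-\nu\circ\Psi^{-1}\|\le4\varepsilon+2\varepsilon+o(1)\le7\varepsilon.$$
In particular, $\nu^\eta(E\setminus E_m)\le8\varepsilon$. The fibers of $\Psi$ inside $E_m$ have diameter at most $\varepsilon$, and $\nu^\eta(E)\le\nu(E)$ on $H$. Replacing a test function by one of its values on each fiber gives
$$d(\nu^\eta,\nu)\le(25+2\nu(E))\varepsilon.$$
For small $\varepsilon$, this implies $\nu^\eta\in G$. ∎

## 4. Proof of Theorem 1.2

We compare $\mathbb P$ with $\mathbb Q$. The density is bounded above at the exponential scale, but a single forbidden call makes it vanish. For the lower bound, we first remove calls with forbidden or very unlikely routes, which (A2) permits. We then use (A3) to control the calls that are unlikely only because their status vector is rare.

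### 4.1. Change of measure

Given $\eta$, let $K^\eta_\xi$ be the law of $z_{\mathbf j}(s)$ for a candidate $\mathbf j$ drawn by a transmitter of type $\xi$. Define $a^\eta$ by (2), with $K_\xi^\eta$ and $N_\lambda$ in place of $K_\xi$ and $N$. Both $a^\eta$ and $a_\nu$ are bounded by $A=\max\{1,D/c_0\}$. Put $\psi^\eta=-\log a^\eta$ and $\psi_\nu=-\log a_\nu$.

Given the past, a transmitter ends up with the route $\mathbf j$ with probability $\lambda^{-\ell}a^\eta(\xi,z_{\mathbf j}(s))$. The total mass of $\mu_\lambda$ tends to $(L+1)\mu_{\mathsf T}(V)$. Multiplying over the calls, we obtain
$$\frac{\mathrm d\mathbb P}{\mathrm d\mathbb Q}(\eta)=\exp\big(\lambda[L\mu_{\mathsf T}(V)-\nu^\eta(\psi^\eta)+o(1)]\big),\tag{6}$$
with a deterministic $o(1)$. Since $a_\nu\le A$, the equality $\bar I(\nu)=\infty$ implies $I(\nu)=\infty$. If $\bar I(\nu)<\infty$, the definition of $h$ gives
$$I(\nu)=\bar I(\nu)+\nu(\psi_\nu)-L\mu_{\mathsf T}(V)\in[0,\infty].\tag{7}$$

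We bound $\psi^\eta$ by two simpler functions. The first is
$$w^\eta(\xi,\mathbf z)=\begin{cases}\psi^\eta(\xi,\emptyset)&\text{if }\mathbf z=\emptyset,\\-\log\kappa(\xi,\mathbf z)&\text{if $\mathbf z\neq\emptyset$ is admissible},\\ \infty&\text{otherwise.}\end{cases}$$
Define $w_\nu$ in the same way, using $\psi_\nu$. Then $0\le w_\nu\le\psi_\nu+\log A$, so $I(\nu)<\infty$ implies $\nu(w_\nu)<\infty$.

For the second, let $q^\eta(\xi,\mathbf z)$ be the $K^\eta_\xi$-probability that a candidate reports the same status vector as $\mathbf z$. For $\mathbf z=z_{\mathbf j}(s)$, put
$$g^\eta(\xi,\mathbf z)=\frac{\kappa(\xi,\mathbf z)}{N_\lambda(\xi)\,q^\eta(\xi,\mathbf z)},$$
and set $g^\eta=0$ where $\kappa=0$. By (A3), $a^\eta\ge c\,(\kappa/N_\lambda)(q^\eta)^{D-1}$ on nonempty admissible routes. For large $\lambda$ we have $N_\lambda\le L+1$. Therefore, with $c_2=\log(1/c)+D\log(L+1)$,
$$\psi^\eta\le c_2+Dw^\eta+(D-1)(\log g^\eta)_+.\tag{8}$$

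### 4.2. Control of the density

The first proposition handles the bounded part of the density. The other two handle the tails of the two terms in (8).

**Proposition 4.1.** *Let $\bar I(\nu)<\infty$ and $\eta\to\nu$, and let $\phi:[-\log A,\infty]\to\mathbb R$ be continuous. Then*
$$\nu^\eta(\phi(\psi^\eta))\to\nu(\phi(\psi_\nu))\qquad\text{and}\qquad\nu^\eta(\phi(w^\eta))\to\nu(\phi(w_\nu)).$$
*Both limits also hold separately on the records with empty and with nonempty route.*

**Proposition 4.2.** *Let $I(\nu)<\infty$, $M\ge0$ and $\nu((w_\nu-M)_+)<\varepsilon$. For every neighborhood $G$ of $\nu$,*
$$\liminf_\lambda\lambda^{-1}\log\mathbb Q\big(\nu^\eta\in G,\ \nu^\eta((w^\eta-M)_+)\le\varepsilon\big)\ge-\bar I(\nu).$$

**Proposition 4.3.** *Let $\bar I(\nu)<\infty$ and $\varepsilon>0$. There is a neighborhood $G$ of $\nu$ such that, for all large $M$,*
$$\limsup_\lambda\lambda^{-1}\log\mathbb Q\big(\nu^\eta\in G,\ \nu^\eta((\log g^\eta-M)_+)>3\varepsilon\big)\le-\bar I(\nu)-\varepsilon.$$

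*Proof of Theorem 1.2.* Under $\mathbb P$, the number $\lambda\nu^\eta(E)$ is Poisson with mean $\lambda\mu_{\mathsf T}(V)$. On sets of bounded mass, the density (6) is at most $e^{O(\lambda)}$. Hence Proposition 2.1 implies exponential tightness under $\mathbb P$. For the same reason, Theorem 1.1 gives (3) when $\bar I(\nu)=\infty$.

Let $\bar I(\nu)<\infty$. For each $T>0$, Proposition 4.1 shows that
$$\nu^\eta(\psi^\eta)\ge\nu(\psi_\nu\wedge T)-1/T\quad\text{near }\nu.$$
Insert this in (6), apply Theorem 1.1, and let $T\to\infty$. By (7), this proves the left inequality in (3).

For the right inequality, assume $I(\nu)<\infty$ and fix $\varepsilon>0$. Choose $M$ so large that Propositions 4.2 and 4.3 both apply, and put $M'=c_2+(2D-1)M$. Let $G$ be a neighborhood of $\nu$ contained in the one from Proposition 4.3. By Proposition 4.1, we may take it so small that, for large $\lambda$,
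$$\nu^\eta(\psi^\eta\wedge M')\le\nu(\psi_\nu)+\varepsilon\qquad\text{whenever }\nu^\eta\in G.$$
By Propositions 4.2 and 4.3, the event
$$\big\{\nu^\eta\in G,\ \ \nu^\eta((w^\eta-M)_+)\le\varepsilon,\ \ \nu^\eta((\log g^\eta-M)_+)\le3\varepsilon\big\}$$
has $\mathbb Q$-probability at least $e^{-\lambda\bar I(\nu)-o(\lambda)}$. By (8),
$$(\psi^\eta-M')_+\le D(w^\eta-M)_++(D-1)(\log g^\eta-M)_+.$$
Thus $\nu^\eta(\psi^\eta)\le\nu(\psi_\nu)+4D\varepsilon$ on this event. Now (6) and (7) yield
$$\liminf_\lambda\lambda^{-1}\log\mathbb P(\nu^\eta\in G)\ge-I(\nu)-4D\varepsilon.$$
Since $G$ and $\varepsilon$ can be taken arbitrarily small, the proof is complete. ∎

### 4.3. Topological lifting and proofs of the corollaries

*Proof of Corollary 1.3.* The contraction principle gives the LDP for $\Gamma^\lambda$ in the weak topology, with good rate function $J$.

Let $f$ be bounded and measurable on $V$, and let $\theta>0$. Choose a continuous $f'$ with $\mu_{\mathsf T}(e^{\theta|f-f'|}-1)\le1$. The measure $\lambda\Gamma^\lambda$ is dominated by the Poisson process of all transmitters, and every $\Lambda_\nu$ has $V$-marginal $\mu_{\mathsf T}$. Markov's inequality and the variational formula for $h$ therefore give
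$$\mathbb P\big(\Gamma^\lambda(|f-f'|)>\varepsilon\big)\le e^{-\lambda(\theta\varepsilon-1)},\qquad\gamma(|f-f'|)\le\frac{J(\gamma)+1}{\theta}.$$
Since $\theta$ is arbitrary, this has two consequences.

First, on a level set of $J$, the map $\gamma\mapsto\gamma(f)$ is a uniform limit of weakly continuous maps. The level sets are therefore $\tau$-compact.

Second, let $J(\gamma)<\infty$ and $R>0$, and let $U$ be a basic $\tau$-neighborhood of $\gamma$. Then there is a weakly open $U'\ni\gamma$ such that $\mathbb P(\Gamma^\lambda\in U'\setminus U)\le e^{-R\lambda}$ for large $\lambda$. This transfers the lower bound to the $\tau$-topology.

For the upper bound, consider a measurable set whose $\tau$-closure misses $\{J\le R\}$. Around each point of $\{J\le R\}$, choose $U$ disjoint from that closure. Finitely many of the corresponding sets $U'$ cover $\{J\le R\}$. The weak upper bound for the complement of their union shows that the given set has probability at most $e^{-R\lambda+o(\lambda)}$.

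Finally, if $J(\gamma)<\infty$, then $\gamma$ has an atomless time marginal. At such $\gamma$, the map $\gamma\mapsto(\gamma([0,u]\times\cdot\,))_u$ is continuous from the weak topology to that of uniform convergence. Continuity on $\{J<\infty\}$ suffices for the contraction principle [DZ, Theorem 4.2.1 and the subsequent remarks]. ∎

*Proof of Corollary 1.4.* For $L=D=1$, the map $\nu\mapsto\Lambda_\nu$ is affine on the convex set of balanced fluxes. Since $h$ is jointly convex, $I$ and $J$ are convex. By [DZ, Theorem 4.5.10], a convex good rate function is the Legendre transform of the limiting logarithmic moment generating function, provided that the latter is finite.

The requests to the relays are independent Poisson processes with intensities $\beta^\lambda_{y_j}=\kappa(\cdot,y_j)N_\lambda^{-1}\mu_{\mathsf T}$. At each relay, all requests but the first are frustrated. Decomposing according to the first request, a relay with intensity $\beta$ contributes the factor
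$$e^{-\beta(V)}\Big(1+\int\exp\Big(\int_{\{s'>s\}}e^{f}\,\mathrm d\beta\Big)\beta(\mathrm d\xi)\Big)$$
to $\mathbb E\,e^{\lambda\Gamma^\lambda(f)}$. By (A1), for $\mu_{\mathsf R}$-almost every $y$ and all $y_\lambda\to y$, we have $\beta^\lambda_{y_\lambda}\to\beta_y$ in total variation. The mapping theorem recalled in Section 5.1 now gives $\lambda^{-1}\log\mathbb E\,e^{\lambda\Gamma^\lambda(f)}\to\mathcal H(f)$. ∎

## 5. Proofs of supporting results for Theorem 1.2

### 5.1. Continuity of the rates

We use the extended mapping theorem [K, Theorem 4.27] in the following form. Let finite measures $\varrho_\lambda$ converge weakly to $\varrho$, and let $F_\lambda,F$ be uniformly bounded measurable functions. If, for $\varrho$-almost every $e$, we have $F_\lambda(e_\lambda)\to F(e)$ whenever $e_\lambda\to e$, then $\varrho_\lambda(F_\lambda)\to\varrho(F)$.

*Proof of Proposition 4.1.* By Lemma 3.2, $\rho^\nu_u\ll\pi$ for all $u$, and hence $\nu\ll\mu_{\mathsf T}\otimes\pi^{\mathcal R}$. By (A1) and Fubini's theorem, $\nu$-almost every $e=(\xi,\mathbf z)$ has the following properties.

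- The time $s$ is not an atom of the time marginal of $\nu$.
- The function $\kappa$ is continuous at $e$, and $\sigma$ is continuous at every $(\xi,z_r)$.
- With $\xi$ and $\mathbf z$ inserted, the integrands in (2), including their factors $\kappa$, are jointly continuous at almost every value of the integration variables, each weighted by $(\rho^\nu_s)^{\mathcal R}$. The same holds for the integrand defining $N(\xi)$.

Let $e_\lambda=(\xi_\lambda,\mathbf z_\lambda)\to e$. Proposition 2.2 gives $\rho^\eta_{s_\lambda}\to\rho_s^\nu$. Up to $O(1/\lambda)$ in total variation,
$$K^\eta_{\xi_\lambda}=N_\lambda(\xi_\lambda)^{-1}\kappa(\xi_\lambda,\cdot)\,(\rho^\eta_{s_\lambda})^{\mathcal R}.$$
The mapping theorem shows first that $N_\lambda(\xi_\lambda)\to N(\xi)$, and then that $a^\eta(e_\lambda)\to a_\nu(e)$. Consequently, $\psi^\eta(e_\lambda)\to\psi_\nu(e)$ and $w^\eta(e_\lambda)\to w_\nu(e)$ in $[-\log A,\infty]$.

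Applying the mapping theorem to $\nu^\eta\to\nu$ proves the two limits. They also hold separately, since the records with empty route form an open and closed set. ∎

### 5.2. Deletion of calls

**Lemma 5.1.** *If $\eta\to\nu$ and $\eta'$ arises from $\eta$ by deleting $o(\lambda)$ calls, then $\eta'\to\nu$.*

*Proof.* The deleted calls use $o(\lambda)$ relays. A surviving call changes its record only if it uses one of these relays. Each relay is used by at most $m+1$ calls whose record in $\eta$ lies in $E_m$, since every use enlarges its history. Therefore at most
$$(m+1)\,o(\lambda)+\lambda\,\nu^\eta(E\setminus E_m)$$
records change. Divide by $\lambda$, and let first $\lambda\to\infty$ and then $m\to\infty$. ∎

*Proof of Proposition 4.2.* Let $H'$ denote the event in the proposition. We first show that, along any sequence $\eta\to\nu$, we can reach $H'$ for large $\lambda$ by deleting $o(\lambda)$ calls.

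Let $E^+$ be the set of records with nonempty route. For fixed $T>0$, Proposition 4.1 gives
$$\limsup_\lambda\nu^\eta(w^\eta>T)\le\frac{\nu(w_\nu)}T$$
and
$$\limsup_\lambda\nu^\eta\big(\mathbf 1_{E^+}(w^\eta\wedge T-M)_+\big)\le\nu\big(\mathbf 1_{E^+}(w_\nu-M)_+\big).$$
Choose $T_\lambda\to\infty$ so slowly that the second inequality persists with $T=T_\lambda$. Delete all calls with nonempty route and $w^\eta>T_\lambda$. By the first inequality, there are $o(\lambda)$ of them.

The surviving nonempty routes were admissible, and they remain so by (A2). They therefore keep their values of $w$. The new configuration $\eta'$ thus satisfies
$$\limsup_\lambda\nu^{\eta'}\big(\mathbf 1_{E^+}(w^{\eta'}-M)_+\big)\le\nu\big(\mathbf 1_{E^+}(w_\nu-M)_+\big),$$
and $\eta'\to\nu$ by Lemma 5.1.

Repeat the argument for $\eta'$ and the calls with empty route. Deleting these changes no relay state, and hence no value of $w$. The resulting configurations converge to $\nu$, and they lie in $H'$ for large $\lambda$ because $\nu((w_\nu-M)_+)<\varepsilon$.

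Now fix $\theta\in(0,1)$. By what we have shown, there is a neighborhood $G'$ of $\nu$ with the following property for large $\lambda$. Every $\eta$ with $\nu^\eta\in G'$ has at most $\lambda(\nu(E)+1)$ calls, and it can be moved into $H'$ by deleting at most $\theta\lambda$ of them.

We conclude by a standard thinning argument. Delete each call independently with probability $\theta$. The thinned process is Poisson with intensity $(1-\theta)\lambda\mu_\lambda$, so its density with respect to $\mathbb Q$ is at most $e^{\theta\lambda\mu_\lambda(1)}$. Bounding from below the probability that exactly a suitable set of calls is deleted, we get
$$e^{\theta\lambda\mu_\lambda(1)}\,\mathbb Q(H')\ge\theta^{\theta\lambda}(1-\theta)^{\lambda(\nu(E)+1)}\,\mathbb Q(\nu^\eta\in G').$$
Apply the lower bound of Theorem 1.1, and then let $\theta\downarrow0$. ∎

### 5.3. Rare status vectors

*Proof of Proposition 4.3.* Let $S$ be the number of possible status vectors. Summing over these vectors gives, for every configuration,
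$$\bar\Lambda^\eta(g^\eta)=\int\mu_{\mathsf T}(\mathrm d\xi)\int\frac{K^\eta_\xi(\mathrm d\mathbf z)}{q^\eta(\xi,\mathbf z)}\le S\mu_{\mathsf T}(V).$$
Moreover, $g^\eta(\xi,z_{\mathbf j}(s))$ is predictable. It is bounded by $\lambda^L$, since the route $\mathbf j$ itself contributes to $q^\eta$.

Choose $f$ and $G$ as in (4), with $\alpha=\bar I(\nu)-\varepsilon$. Let $M$ be so large that $e^{\|f\|_\infty-M}S\mu_{\mathsf T}(V)\le\varepsilon$, and put $F=f+(\log g^\eta-M)_+$. Then
$$e^F\le e^f+e^{\|f\|_\infty-M}g^\eta.$$
On the event in the proposition, for large $\lambda$, it follows that
$$\nu^\eta(F)-\bar\Lambda^\eta(e^F-1)\ge(\bar I(\nu)-\varepsilon)+3\varepsilon-\varepsilon=\bar I(\nu)+\varepsilon.$$
The claim now follows from (5) and Markov's inequality. ∎
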